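\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd,natbib}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ITT}{\mathsf{ITT}}
\newcommand{\ETT}{\mathsf{ETT}}
\newcommand{\ETU}{\mathsf{ETU}}
\newcommand{\IRU}{\mathsf{IRU}}
\newcommand{\Set}{\mathtt{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\gen}{{\downarrow}}
\newcommand{\cst}[1]{\ulcorner#1\urcorner}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\denty}[1]{\llparenthesis#1\rrparenthesis}
\newcommand{\kp}[1]{\langle#1\rangle}
\newcommand{\op}[1]{\operatorname{\mathit{#1}}}
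\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\rel}[1]{\mathrel{#1}}

\title{Extensional Type Theory in Intensional Type Theory\\ with the Same Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that extensional type theory with $n\geq 1$ universes has a
  setoid semantics in intensional type theory with $n$ universes. The
  construction needs no induction-recursion, W-types, further inductive
  families or extensionality axioms: its setoid universes consist of
  graphs up to bisimilarity. One more universe is necessary and
  sufficient for proving soundness internally, and hence for proving the
  consistency of the extensional theory. Combining the semantics with
  forcing, we prove for every $1\leq n\leq\omega$ that the two theories
  prove the same arithmetical sentences, and even the same $\Pi^1_1$
  sentences. All of this remains true when W-types are added to both.
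\end{abstract}

\section{Introduction}

This paper interprets the extensional type theory of \citet{ML84} with
$n$ universes, $\ETT_n$, in intensional type theory with the same $n$
universes, $\ITT_n$. Apart from its universes, $\ITT_n$ has only
$\Pi$-types, $\Sigma$-types, identity types, an empty type and the
natural numbers. We prove the following.
\begin{enumerate}
\item For finite $n\geq1$, every derivable judgement of $\ETT_n$ is
  satisfied, provably in $\ITT_n$, by a setoid semantics
  (Theorem~\ref{thm:sound}).
\item In $\ITT_{n+1}$ that semantics is a single function on syntax, with
  a single proof of soundness. For $1\leq m,n\leq\omega$, the theory
  $\ITT_m$ proves the consistency of $\ETT_n$ if and only if $n<m$. For
  an internal semantics of $\ETT_\omega$ it is enough to have an
  $\N$-indexed tower of universes inside one universe, with no elimination
  rule for any of them (Theorem~\ref{thm:consis}).
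\item For $1\leq n\leq\omega$, the theories $\ETT_n$ and $\ITT_n$ prove the
  same $\Pi^1_1$ sentences, reading propositions as types. In particular
  they prove the same arithmetical sentences
  (Theorem~\ref{thm:conserv}). This fails for negations of $\Pi^1_1$
  sentences already when $n=1$ (Remark~\ref{rem:ct}).
\item The three theorems also hold if both theories have W-types
  (Theorem~\ref{thm:w}).
\end{enumerate}

Our starting point is the work of \citet{Pitts26}. He gives a
machine-checked semantics and consistency proof for a theory $\ETU$,
essentially $\ETT_\omega$ without $\Sigma$-types and cumulativity, in an
intensional theory $\IRU$ whose universe is closed under
inductive-recursive definitions. The earlier model of \citet{Palmgren22}
uses Aczel's W-type of iterative sets as well as induction-recursion.
\citet{ABKSS21} and \citet{Pujet25} construct setoid universes from
inductive families instead. In all these constructions the codes for
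setoids are infinitely branching well-founded trees, so the metatheory is
given a kind of induction that $\ETU$ itself lacks. Our results show that
this is unnecessary. The conservativity theorem of \citet{Hofmann95}
concerns a different question, since there the intensional theory is
assumed to contain function extensionality and uniqueness of identity
proofs.

There is also relevant work in proof theory. The strength of type theories
with finitely many universes was determined by \citet{Aczel77} and
\citet{Feferman82}, and it is known that extensionality does not affect
proof-theoretic strength \citep{Rathjen17}. So what is new in the second
result is the direct semantics; the comparison of consistency strengths is
what ordinal analysis predicts. Equality of strength does not, however,
give conservativity for arbitrary arithmetical sentences. That is known
for type theory without universes \citep{Beeson85}, and \citet{Rathjen17}
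obtains it, through constructive set theory, for the theory with W-types
and the whole infinite hierarchy. \citet{OB24} prove that an impredicative
extensional theory is arithmetically conservative over higher-order
arithmetic. We know of no earlier proof of the third result for a fixed
finite $n\geq1$, or for $n=\omega$ without W-types.

The construction rests on the observation that a universe has no
elimination rule, so that its codes need not be well-founded. We take them
to be rooted graphs up to bisimilarity, that is, non-well-founded sets
\citep{Aczel88}. That the greatest bisimulation is a \emph{small} relation
in type theory is due to \citet{Lindstrom89}, following Halln\"as. That
omitting set induction keeps constructive set theories weak was exploited
by \citet{CR02} and \citet{Rathjen03}. We check that the greatest
bisimulation exists without function extensionality, and then read small
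types as sets, as in \citet{Aczel99}. The types outside the last universe
are read as partial equivalence relations in the manner of
\citet{Gandy56}, which avoids the need for a further universe. Finally, we
carry all this out relative to a notion of forcing \citep[compare the
Heyting-valued sets of][]{Gambino06}. This lets us adjoin generic Skolem
functions, as in the proofs of Goodman's theorem by \citet{Beeson79} and
\citet{BS18}.

\subsection*{Outline}

Section~\ref{sec:itt} fixes the intensional theories.
Section~\ref{sec:logic} develops greatest fixed points and forcing within
them, and Section~\ref{sec:univ} constructs the setoid universes.
Section~\ref{sec:ett} describes $\ETT_n$. Section~\ref{sec:sem} gives its
semantics and proves the four theorems.

\section{Intensional Type Theory ($\ITT$)}
\label{sec:itt}

\paragraph*{Type formers} For $1\leq n\leq\omega$, the theory $\ITT_n$ has
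dependent function types $(x:A)\to B$ and dependent pair types
$\sum_{x:A}B$, both with $\beta$- and $\eta$-conversion, intensional
identity types $a\equiv b$, an empty type $\emptyset$ and a type $\N$ of
natural numbers. As usual, the motive of an eliminator may be any type.

\paragraph*{Universes} There are cumulative Russell-style universes
$\Set_l$ for $l<n$, closed under these type formers, with
$\Set_l:\Set_{l+1}$ when $l+1<n$. The index $l$ is external, so a
derivation in $\ITT_\omega$ is a derivation in some finite $\ITT_n$. When
$n$ is finite we write $\Set$ for the last universe and call its elements
\emph{small} types.

\begin{defn}
  An \emph{inner universe} consists of $U:\Set$ and $T:U\to\Set$, with
  codes for $\emptyset$ and $\N$ and operations on codes for $\Pi$-,
  $\Sigma$- and identity types, all decoded by $T$ up to definitional
  equality. We suppress $T$ and speak of \emph{$U$-small} types. An inner
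  universe $U'$ is \emph{above} $U$ if, in the same sense, it has a code
  for $U$ and a function giving a code for $T\,a$ for each $a:U$. The
  theory $\ITT_1^+$ is $\ITT_1$ with constants and equations for a family
  of inner universes $U_l$, indexed by $l:\N$, with $U_{l+1}$ above $U_l$.
\end{defn}

In $\ITT_n$ the universes $\Set_l$ with $l<n-1$ are inner, each above the
previous one. The theory $\ITT_1^+$ can be interpreted in $\IRU$: one
inductive-recursive definition gives the next universe over a family of
small types \citep{Palmgren98}, and we take $U_l$ to be the next universe
over the $l$th iterate of this operation on the empty family.

\begin{nota}
  We write $\top$ for the inhabited type $0\equiv0$. For small types, $K+L$
  is $\sum_{k:\N}F\,k$, where $F\,0=K$, $F\,1=L$ and $F(k+2)=\emptyset$.
  This has the usual injections and dependent case analysis, and the same
  definition works in any inner universe. Transport along $p:a\equiv b$ is
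  written $p_*$. Composition $p\cdot q$ of identity proofs is defined by
  induction on $q$, so that $p\cdot\mathtt{refl}$ computes to $p$.
\end{nota}

Sections~\ref{sec:logic} and~\ref{sec:univ} take place in $\ITT_n$ for a
finite $n$, or in $\ITT_1^+$. Statements about types that need not be
small are to be read as schemes.

\section{Coinduction and Forcing}
\label{sec:logic}

\subsection{Greatest fixed points}

Suppose given a small type $S$ of \emph{states}, small types $B\,s$ of
\emph{challenges} and $A\,s\,b$ of \emph{answers}, and a \emph{next state}
$s^{b,a}:S$ for all $s:S$, $b:B\,s$ and $a:A\,s\,b$. For a family of types
$P$ over $S$, put
\[
  \Psi P\,s=(b:B\,s)\to\textstyle\sum_{a:A\,s\,b}P(s^{b,a}).
\]
We write $P\subseteq P'$ for $(s:S)\to P\,s\to P'\,s$.

\begin{lem}
  \label{lem:gfp}
  There is a family $\nu:S\to\Set$ such that $\nu\subseteq\Psi\nu$, and
  $P\subseteq\nu$ for every family $P$, small or not, with
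  $P\subseteq\Psi P$. If the data are $U$-small, then $\nu$ can be taken
  $U$-small.
\end{lem}
\begin{proof}
  By recursion on $k:\N$ define small families $M_0\,s=\top$ and
  $M_{k+1}=\Psi M_k$. Define small types $R_k\,s\,m\,m'$, for $m:M_k\,s$ and
  $m':M_{k+1}\,s$, by $R_0\,s\,m\,m'=\top$ and
  \[
    R_{k+1}\,s\,m\,m'=(b:B\,s)\to
    \textstyle\sum_{p:a'\equiv a}R_k\,s^{b,a}\,u\,(p_*u'),
  \]
  where $(a,u)=m\,b$ and $(a',u')=m'\,b$. Let $\nu\,s$ be the type of
  sequences $m:(k:\N)\to M_k\,s$ together with proofs of
  $R_k\,s\,m_k\,m_{k+1}$ for all $k$.

  Given such a sequence and a challenge $b$, write
  $(a_k,u_k)=m_{k+1}\,b$. We have $p_k:a_{k+1}\equiv a_k$ and a proof of
  $R_k\,s^{b,a_k}\,u_k\,((p_k)_*u_{k+1})$. By identity induction, for every
  $a$ and $q:a_k\equiv a$ we get
  \begin{equation}
    \label{eq:path}
    R_k\,s^{b,a}\,(q_*u_k)\,((p_k\cdot q)_*u_{k+1}).
  \end{equation}
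  Define $q_k:a_k\equiv a_0$ by $q_0=\mathtt{refl}$ and
  $q_{k+1}=p_k\cdot q_k$. By \eqref{eq:path} the sequence $(q_k)_*u_k$ gives
  an element of $\nu(s^{b,a_0})$. Thus $\nu\subseteq\Psi\nu$.

  Given $c:P\subseteq\Psi P$, define $h_k:P\subseteq M_k$ by taking $h_0$
  constant and $h_{k+1}\,s\,z\,b=(a,h_k\,s^{b,a}\,z')$, where
  $(a,z')=c\,s\,z\,b$. Induction on $k$, always choosing $p=\mathtt{refl}$,
  proves $R_k\,s\,(h_k\,s\,z)\,(h_{k+1}\,s\,z)$ for all $s$ and $z$. Thus
  $P\subseteq\nu$. For the last claim, perform the same recursions on codes.
\end{proof}

\subsection{Propositions}

Fix an inhabited preorder $(\PP,\leq)$ of \emph{conditions}, whose carrier
and order are small and belong to every inner universe under
consideration. Only Section~\ref{sec:conserv} needs a non-trivial $\PP$.
If all conditions are comparable in both directions, then what follows is,
up to logical equivalence, the ordinary logic of propositions as types.

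\begin{defn}
  A \emph{proposition} $\alpha$ is a family of types $p\Vdash\alpha$, for
  $p:\PP$, such that
  \begin{itemize}
  \item if $p\Vdash\alpha$ and $q\leq p$, then $q\Vdash\alpha$;
  \item if every $q\leq p$ has some $r\leq q$ with $r\Vdash\alpha$, then
    $p\Vdash\alpha$.
  \end{itemize}
  Here ``every'' and ``some'' mean $\Pi$ and $\Sigma$. The proposition is
  \emph{valid} if every condition forces it. It is \emph{small}, or
  \emph{$U$-small}, if the family is. The type of small propositions is
  written $\Omega$.
\end{defn}

Every family $P$ over $\PP$ is contained in a least proposition, its
\emph{closure} $\overline P$. Namely, $p\Vdash\overline P$ says that for
every $q\leq p$ there are $r\leq q$ and $s\geq r$ with $P\,s$. Define
$\wedge$ and $\forall$ pointwise, and define $\exists$ and (for small
propositions) $\vee$ as the closures of the pointwise sums. Let
$p\Vdash\alpha\to\beta$ say that every $q\leq p$ forcing $\alpha$ forces
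$\beta$. These are meets, joins and Heyting implication for the inclusion
order on propositions. Hence intuitionistic predicate logic is sound, with
quantifiers ranging over arbitrary types. Since $\forall$ is pointwise, so
is induction over $\N$, and over W-types when they are present. The
connectives preserve smallness, as does quantification over a small type;
likewise for $U$-smallness.

Let $\gen p$ be the closure of the family $r\mapsto(r\leq p)$. For a type
$K$, let $\cst K$ be the constant family, which is a proposition. Falsity
is $\cst\emptyset$. The definitions give directly:
\begin{enumerate}
\item[(F1)] $p\Vdash\alpha$ if and only if $\gen p\to\alpha$ is valid.
\item[(F2)] $\alpha$ is equivalent to
  $\exists(p,z):\sum_p(p\Vdash\alpha).\ \gen p$.
\item[(F3)] Up to equivalence, $\cst{-}$ takes $\times$, $\to$, $\Pi$ and
  $\Sigma$ to $\wedge$, $\to$, $\forall$ and $\exists$. Moreover $\cst K$ is
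  valid if and only if $K$ is inhabited, and $\cst{a\equiv b}$ allows $b$ to
  be substituted for $a$ in any proposition.
\end{enumerate}
From now on, assertions about propositions are assertions of validity, and
arguments are conducted in this logic unless they mention $\Vdash$. We do
not assume that $\exists$ satisfies choice. In particular, every operation
that we define is a total function of the type theory and takes no proof
of a proposition as an argument.

\section{Setoid Universes}
\label{sec:univ}

\subsection{Graphs up to bisimilarity}

\begin{defn}
  A \emph{graph} has a small type of nodes and, for each node $x$, a small
  type $E\,x$ of edges out of $x$. Each edge $e$ has a target node $t\,e$
  and a \emph{weight} $w\,e:\PP$. Let $\V$ be the $\Sigma$-type of graphs
  with a chosen root. We call its elements \emph{sets}. For $x:\V$, let
  $|x|$ be the type of edges out of the root. For $i:|x|$, let $x_i$ be the
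  same graph with root $t\,i$.
\end{defn}

For a proposition-valued relation $R$ between the nodes of two graphs, let
$\Phi R(x,y)$ be the conjunction of
\begin{gather*}
  \forall e:E\,x.\ \gen(w\,e)\to
  \exists e':E\,y.\ \gen(w\,e')\wedge R(t\,e,t\,e'),\\
  \forall e':E\,y.\ \gen(w\,e')\to
  \exists e:E\,x.\ \gen(w\,e)\wedge R(t\,e,t\,e').
\end{gather*}
Call $R$ a \emph{bisimulation} if $\forall x\,y.\ R(x,y)\to\Phi R(x,y)$ is
valid.

\begin{lem}
  \label{lem:bisim}
  Between any two graphs there is a greatest bisimulation, and it is small.
  If the graphs have $U$-small types of nodes and edges, then it is
  equivalent to a $U$-small relation.
\end{lem}
\begin{proof}
  Apply Lemma~\ref{lem:gfp} with states $(p,x,y)$. A challenge is a
  condition $q\leq p$ and an edge $e$, out of $x$ or out of $y$, with
  $q\leq w\,e$. An answer is a condition $r\leq q$ and an edge $e'$ out of
  the other node with $r\leq w\,e'$. The next state consists of $r$ and the
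  two targets.

  If $R$ is proposition-valued, then $\Psi R\,(p,x,y)$ is equivalent to
  $p\Vdash\Phi R(x,y)$. Indeed, if $q\leq p$ forces $\gen(w\,e)$, then each
  condition below $q$ can be refined to one that forms a challenge with
  $e$, and the answers show that $q$ forces the required existential
  statement. Conversely, the condition $q$ of a challenge forces
  $\gen(w\,e)$. So some $r\leq q$ forces, for some $e'$, both $\gen(w\,e')$
  and the relation between the targets; now refine $r$ to lie below
  $w\,e'$.

  It remains to see that $\nu$ is proposition-valued. Let $\overline\nu$ be
  its closure in the first argument. Suppose that
  $p\Vdash\overline\nu(x,y)$, and let $(q,e)$ be a challenge at $(p,x,y)$.
  There are $r\leq q$ and $s\geq r$ with $\nu(s,x,y)$. Then $(r,e)$ is a
  challenge at $(s,x,y)$, and its answer also answers $(q,e)$. So
  $\overline\nu\subseteq\Psi\nu\subseteq\Psi\overline\nu$, whence
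  $\overline\nu\subseteq\nu$. For $U$-small graphs the construction can be
  repeated in $U$, and any two greatest bisimulations are equivalent.
\end{proof}

For $x,y:\V$, let $x\doteq y$ say that the roots are related by the
greatest bisimulation. Let $z\in x$ be
$\exists i:|x|.\ \gen(w\,i)\wedge z\doteq x_i$. Both are small propositions.

\begin{lem}
  \label{lem:sets}
  \begin{enumerate}
  \item[(a)] The relation $\doteq$ is an equivalence, $\in$ respects it, and
    $x\doteq y$ if and only if $\forall z.\ z\in x\leftrightarrow z\in y$.
  \item[(b)] Given $I:\Set$, $f:I\to\V$ and $\alpha:I\to\Omega$, one can
    construct a set $\{f\,i\mid i:I,\ \alpha_i\}$ whose members are the $z$
    such that $\exists i.\ \alpha_i\wedge z\doteq f\,i$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) The relation $\cst{x\equiv y}$ on a graph is a bisimulation, as are
  converses and relational composites of bisimulations. So $\doteq$ is an
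  equivalence. As $\Phi$ is monotone, the greatest bisimulation is a fixed
  point of $\Phi$. This is the last claim, which implies the second.

  (b) Let $X_i$ be the type of nodes of $f\,i$. Take $\top+\sum_iX_i$ as
  the type of nodes, with the root on the left. The node
  $\mathtt{inr}(i,x)$ has the edges and weights of $x$, with targets in the
  $i$th copy. The edges out of a node on the left are the triples $(i,p,z)$
  with $z:(p\Vdash\alpha_i)$. Such an edge has weight $p$ and leads to the
  copy of the root of $f\,i$. For each $i$, the relation
  $\cst{y\equiv\mathtt{inr}(i,x)}$ is a bisimulation between the new graph
  and that of $f\,i$. The claim now follows from (F2).
\end{proof}

\begin{remk}
  If $\PP$ is trivial, then $(\V,\doteq)$ is a large setoid, and the types
  $|x|$ form a displayed setoid over it in the sense of \citet{Pitts26}.
  The heterogeneous equality of $(x,i)$ and $(y,j)$ is $x_i\doteq y_j$.
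  Coercion and coherence are the two components of the first clause of
  $\Phi$.
\end{remk}

In Lemma~\ref{lem:sets}(b) we say that $i$ is \emph{active} when $\alpha_i$
holds, and we omit trivial indices and conditions from the notation. The
lemma gives the empty set $\bar0$, unordered pairs, and unions
\[
  \textstyle\bigcup x=
  \{(x_i)_j\mid(i,j),\ x_i\in x\wedge(x_i)_j\in x_i\}.
\]
Call a formula \emph{bounded} if it is built from $\in$ and $\doteq$ by
connectives and quantifiers $\forall z\in x$ and $\exists z\in x$. Such
formulas respect $\doteq$. Their quantifiers can therefore be replaced by
quantifiers over the types $|x|$, which makes them small. So we also have
separation $\{z\in x\mid\alpha(z)\}$ for bounded $\alpha$.

We may thus use Kuratowski pairs $\kp{x,y}$, whose injectivity has the
usual intuitionistic proof, and functions in the set-theoretic sense. The
following total operations respect $\doteq$, and have the expected values
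on pairs and on functions:
\begin{gather*}
  \textstyle\op{fst}z=\bigcup\{x\in\bigcup z\mid
  \exists y\in\bigcup z.\ z\doteq\kp{x,y}\},\\
  \textstyle\op{snd}z=\bigcup\{y\in\bigcup z\mid
  \exists x\in\bigcup z.\ z\doteq\kp{x,y}\},\\
  \textstyle\op{app}(u,x)=\bigcup\{y\in\bigcup\bigcup u\mid\kp{x,y}\in u\}.
\end{gather*}
Put $\overline{k+1}=\{\bar k\}$ and $\NN=\{\bar k\mid k:\N\}$. By induction,
$\bar k\doteq\bar m$ is equivalent to $\cst{k\equiv m}$.

\subsection{Sets of functions}

For $A:\V$ and $f,g:\V\to\V$, write $f\doteq_Ag$ if $f\,x\doteq g\,y$
whenever $x\in A$ and $x\doteq y$. For any $f$, put
$\{f\,x\mid x\in A\}=\{f\,A_i\mid i:|A|,\ A_i\in A\}$. If $f\doteq_Af$, then
this is the image of $A$ under $f$. Define
\[
  \op{lam}(A,f)=\{\kp{x,f\,x}\mid x\in A\},\qquad
  \textstyle\op{Sg}(A,B)=\bigcup\{\{\kp{x,y}\mid y\in B\,x\}\mid x\in A\}.
\]

The next lemma takes the place of choice. For $p:\PP$, let $K(A,p)$ be the
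small type of tuples $k$ consisting of $i:|A|$, a condition $q$, and proofs
of $q\leq p$ and $q\leq w\,i$. For such a $k$ we write $A_k$ for $A_i$.

\begin{lem}
  \label{lem:coll}
  Let $J$ be any type and let $\beta(x,j)$ be propositions, for $x:\V$ and
  $j:J$. If $\forall x\in A.\ \exists j.\ \beta(x,j)$, then there exist
  $p:\PP$, $r:K(A,p)\to\PP$ and $c:K(A,p)\to J$ such that
  \[
    A\doteq\{A_k\mid k,\ \gen(r\,k)\}\qquad\text{and}\qquad
    \forall k.\ \gen(r\,k)\to\beta(A_k,c\,k).
  \]
\end{lem}
\begin{proof}
  Let $p$ force the hypothesis. If $k=(i,q,\ldots)$ is in $K(A,p)$, then
  $q\Vdash A_i\in A$, so $q\Vdash\exists j.\ \beta(A_i,j)$. Projecting from
  this proof gives $r\,k\leq q$ and $c\,k$ with
  $r\,k\Vdash\beta(A_k,c\,k)$. By (F1),
  $\gen(r\,k)\to A_k\in A\wedge\beta(A_k,c\,k)$ is valid.

  For the remaining inclusion, suppose that $p'\leq p$ forces $\gen(w\,i)$.
  Every condition below $p'$ has a refinement $q\leq w\,i$. This gives
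  $k=(i,q,\ldots)$, and $r\,k\leq q$ forces $\gen(r\,k)$. Hence
  $p'\Vdash\exists k.\ \gen(r\,k)\wedge A_i\doteq A_k$. So $p$ forces the
  conclusion.
\end{proof}

Let $\op{Fun}(u,A,Z)$ be the bounded formula saying that $u$ is a function
with domain $A$ and $u\subseteq Z$. For $p:\PP$, $r:K(A,p)\to\PP$ and
$c:K(A,p)\to|Z|$, put $g_{p,r,c}=\{Z_{c\,k}\mid k,\ \gen(r\,k)\}$. Define
\begin{gather*}
  \op{Sec}(A,Z)=\{g_{p,r,c}\mid(p,r,c),\ \op{Fun}(g_{p,r,c},A,Z)\},\\
  \op{Pi}(A,B)=\op{Sec}(A,\op{Sg}(A,B)).
\end{gather*}

\begin{lem}
  \label{lem:pi}
  We have $u\in\op{Sec}(A,Z)$ if and only if $\op{Fun}(u,A,Z)$. Hence if
  $B\doteq_AB$, then $\op{Pi}(A,B)$ is the set of all functions $u$ with
  domain $A$ such that $\op{app}(u,x)\in B\,x$ for all $x\in A$. If
  $A\doteq A'$ and $B\doteq_AB'$, then each of $\op{lam}$, $\op{Sg}$ and
  $\op{Pi}$ takes $\doteq$-equal values at $(A,B)$ and $(A',B')$.
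\end{lem}
\begin{proof}
  Members of $\op{Sec}(A,Z)$ satisfy $\op{Fun}$ by definition. Suppose
  $\op{Fun}(u,A,Z)$. Apply Lemma~\ref{lem:coll} with $J=|Z|$, letting
  $\beta(x,j)$ be $Z_j\in u\wedge\op{fst}Z_j\doteq x$. The resulting
  $g_{p,r,c}$ is a subset of $u$ whose domain is all of $A$. As $u$ is a
  function, $g_{p,r,c}\doteq u$. The other claims follow by comparing
  members.
\end{proof}

\subsection{Inner universes as sets}

Let $U$ be an inner universe. A \emph{$U$-graph} is a rooted graph whose
types of nodes and edges are given by codes in $U$. The $U$-graphs form a
\emph{small} type $\V_U$, and decoding gives a function $\iota:\V_U\to\V$.
So there is a set
\[
  \UU=\{\iota\,G\mid G:\V_U\}.
\]

\begin{lem}
  \label{lem:univ}
  The set $\UU$ is transitive and contains $\bar0$ and $\NN$. If
  $x,y\in\UU$, then $\{\bar0\mid x\doteq y\}\in\UU$. If $A\in\UU$,
  $B\doteq_AB$, and $B\,x\in\UU$ for all $x\in A$, then $\op{lam}(A,B)$,
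  $\op{Sg}(A,B)$ and $\op{Pi}(A,B)$ belong to $\UU$. If $U'$ is above $U$,
  then $\UU\subseteq\UU'$ and $\UU\in\UU'$.
\end{lem}
\begin{proof}
  Changing the root of a $U$-graph gives a $U$-graph, so $\UU$ is
  transitive. The construction of Lemma~\ref{lem:sets}(b) can be performed
  on codes. It then turns a $U$-small family of $U$-graphs and $U$-small
  propositions into a $U$-graph with the stated members. By
  Lemma~\ref{lem:bisim}, bounded formulas about $U$-graphs are equivalent to
  $U$-small propositions. Consequently $\bar0$, $\NN$, pairing, union,
  bounded separation and $\op{Sec}$ all have explicit counterparts on
  $U$-graphs, with which they agree up to $\doteq$. These operations respect
  $\doteq$, so $\UU$ is closed under them.

  Next we show that $\{B\,x\mid x\in A\}\in\UU$ for $A$ and $B$ as in the
  statement. We may assume that $A$ is $\iota\,G$. Apply
  Lemma~\ref{lem:coll} with $J=\V_U$, letting $\beta(x,H)$ be
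  $B\,x\doteq\iota\,H$. Then
  \[
    \{B\,x\mid x\in A\}\doteq\{\iota(c\,k)\mid k:K(A,p),\ \gen(r\,k)\},
  \]
  and the data on the right are $U$-small. The sets $\op{lam}(A,B)$,
  $\op{Sg}(A,B)$ and $\op{Pi}(A,B)$ are obtained from such images by
  pairing, union and $\op{Sec}$.

  Finally, if $U'$ is above $U$, then each $U$-graph gives a $U'$-graph with
  the same decoding, and $\V_U$ is $U'$-small. This gives both of the last
  claims.
\end{proof}

\section{Extensional Type Theory with Universes}
\label{sec:ett}

The terms $a,b,c$ and the type expressions $A,B$ of $\ETT_n$ are
\begin{align*}
  a,b,c::={}&x\mid\kw U_l\ (l+1<n)\mid\Pi(x{:}a)b\mid\Sigma(x{:}a)b\mid
  \kw{Eq}_a(b,c)\mid\kw{Emp}\mid\kw{Nat}\\
  &\mid\lambda(x{:}A)b\mid b\,a\mid(a,b)\mid\kw{fst}\,a\mid\kw{snd}\,a\mid
  \kw{refl}\mid\kw{emp}_A\,a\\
  &\mid\kw{zero}\mid\kw{succ}\,a\mid\kw{nrec}_{x.B}(b,xy.c,a)\\
  A,B::={}&a\mid\kw U_{n-1}\mid\Pi(x{:}A)B\mid\Sigma(x{:}A)B\mid
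  \kw{Eq}_A(a,b).
\end{align*}
The two grammars share the symbols $\Pi$, $\Sigma$ and $\kw{Eq}$, and
$\kw U_{n-1}$ is absent when $n=\omega$. A type expression is \emph{small}
if it is a term, and \emph{large} otherwise. Substituting terms for
variables preserves both properties.

The judgements are $\Gamma\ \mathrm{ok}$, $\Gamma\vdash A\ \mathrm{type}$,
$\Gamma\vdash A=B$, $\Gamma\vdash a:A$ and $\Gamma\vdash a=b:A$. The rules
are the standard ones:
\begin{itemize}
\item the rules for contexts, variables, conversion, equivalence and
  congruence;
\item formation, introduction, elimination, $\beta$ and $\eta$ for $\Pi$ and
  $\Sigma$;
\item the rules for $\kw{Emp}$ and $\kw{Nat}$, with elimination into any
  type;
\item formation and introduction for $\kw{Eq}$, and the rules inferring
  $a=b:A$ and $c=\kw{refl}:\kw{Eq}_A(a,b)$ from $c:\kw{Eq}_A(a,b)$;
\item each $\kw U_l$ is a type whose (equal) elements are (equal) types,
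  and which contains $\kw{Emp}$ and $\kw{Nat}$ and is closed under $\Pi$,
  $\Sigma$ and $\kw{Eq}$; when $l+1<n$, we have $\kw U_l:\kw U_{l+1}$, and
  (equal) elements of $\kw U_l$ are (equal) elements of $\kw U_{l+1}$.
\end{itemize}
Each rule for a type former includes the well-formedness of the component
types and of the motive among its premises. As usual, this does not change
the derivable judgements.

We regard $\ITT_n$ as a subtheory of $\ETT_n$, reading $\Set_l$ as
$\kw U_l$, identity types as $\kw{Eq}$, and the identity eliminator as its
$\mathtt{refl}$ branch. Erasing level annotations and surplus type
annotations likewise maps $\ETU$ into $\ETT_\omega$.

\section{Semantics of $\ETT$}
\label{sec:sem}

Until the end of Section~\ref{sec:sound}, $n$ is finite and we work in
$\ITT_n$. For $l<n-1$, let $\UU_l$ be the set associated with the inner
universe $\Set_l$. The last universe $\kw U_{n-1}$ will denote the whole of
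$\V$, so large types cannot denote sets. They will denote relations on
simple types over $\V$.

\subsection{Families and their elements}

\emph{Shapes} are given by
$\sigma,\tau::=o\mid\sigma\to\tau\mid\sigma\times\tau$. By external recursion
we associate with them the types $D_o=\V$,
$D_{\sigma\to\tau}=D_\sigma\to D_\tau$ and
$D_{\sigma\times\tau}=D_\sigma\times D_\tau$. Given $I:\Set$,
$d:I\to D_\sigma$ and $\alpha:I\to\Omega$, the \emph{join}
$\bigsqcup\{d_i\mid i,\ \alpha_i\}:D_\sigma$ is defined as the union at shape
$o$, pointwise at function shapes and componentwise at product shapes.

\begin{defn}
  A \emph{semantic type} of shape $\sigma$ is a symmetric and transitive
  proposition-valued relation $R$ on $D_\sigma$, not necessarily small, such
  that
  \begin{enumerate}
  \item[(J)] if some $i$ is active, and $d_i\rel Rd$ for all active $i$, then
    $\bigsqcup\{d_i\mid i,\ \alpha_i\}\rel Rd$.
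  \end{enumerate}
  At shape $o$ we also require that $R$ be a \emph{class}: $x\rel Ry$ if and
  only if $x\rel Rx$ and $x\doteq y$. We write $R\simeq R'$ if the relations
  are pointwise equivalent. A \emph{family} $(R,S)$ of shape $(\sigma,\tau)$
  is a semantic type $R$ of shape $\sigma$ with relations $S_x$ on $D_\tau$,
  for $x:D_\sigma$, such that whenever $x\rel Ry$, the relation $S_x$ is a
  semantic type and $S_x\simeq S_y$.
\end{defn}

Classes satisfy (J) automatically, since the join in question is
$\doteq d$. Each set $A$ gives a class $[A]$, relating $x$ and $y$ when
$x\in A$ and $x\doteq y$. By Lemma~\ref{lem:sets}(a),
\begin{equation}
  \label{eq:ext}
  [A]\simeq[A']\quad\text{if and only if}\quad A\doteq A'.
\end{equation}
Two uses of (J) show that two joins are related if each has an active index
and all active entries of one are related to all active entries of the
other.

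Let $(R,S)$ be a family of shape $(\sigma,\tau)$. For
$f,g:D_\sigma\to D_\tau$, write $f\Rightarrow g$ if $x\rel Ry$ implies
$f\,x\rel{S_x}g\,y$. Functions and pairs each have two representations.

\paragraph*{Functions} In the \emph{direct} representation, of shape
$\sigma\to\tau$, we put $\op{abs}f=f$ and $u\cdot x=u\,x$. The \emph{coded}
representation has shape $o$ and is available when $R$ is $[A]$ and
$\tau=o$. There we put $\op{abs}f=\op{lam}(A,f)$ and
$u\cdot x=\op{app}(u,x)$. The relation $\Pi(R,S)$ holds of $u$ and $v$ if
$(u\cdot{-})\Rightarrow(v\cdot{-})$ and, in the coded case, $u$ and $v$ are
functions with domain $A$.

\paragraph*{Pairs} In the direct representation, of shape
$\sigma\times\tau$, the operations $\op{pair}$, $\op{fst}$ and $\op{snd}$ are
those of the type theory. In the coded one, which has shape $o$ and is
available when $\sigma=\tau=o$, they are the operations on Kuratowski pairs.
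The relation $\Sigma(R,S)$ holds of $u$ and $v$ if
$\op{fst}u\rel R\op{fst}v$ and $\op{snd}u\rel{S_{\op{fst}u}}\op{snd}v$ and, in
the coded case, $u$ and $v$ are Kuratowski pairs.

\begin{lem}
  \label{lem:pisig}
  In either representation, $\Pi(R,S)$ and $\Sigma(R,S)$ are semantic types.
  They are unchanged up to $\simeq$ if $(R,S)$ is replaced by an equivalent
  family $(R',S')$, that is, one with $R\simeq R'$ and $S_x\simeq S'_x$
  whenever $x\rel Rx$. Writing $\op{abs}'$ for the abstraction of $(R',S')$,
  we have:
  \begin{enumerate}
  \item[(a)] If $f\Rightarrow g$, then $\op{abs}f\rel{\Pi(R,S)}\op{abs}'g$ and
    $(\op{abs}f\cdot{-})\Rightarrow g$.
  \item[(b)] If $u\rel{\Pi(R,S)}v$, then
    $\op{abs}(u\cdot{-})\rel{\Pi(R,S)}v$.
  \item[(c)] If $x\rel Rx'$ and $y\rel{S_x}y'$, then $u=\op{pair}(x,y)$
    satisfies $u\rel{\Sigma(R,S)}\op{pair}(x',y')$, $\op{fst}u\rel Rx'$ and
    $\op{snd}u\rel{S_x}y'$.
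  \item[(d)] If $u\rel{\Sigma(R,S)}v$, then
    $\op{pair}(\op{fst}u,\op{snd}u)\rel{\Sigma(R,S)}v$.
  \item[(e)] If $R=[A]$ and $S_x=[B\,x]$, then in the coded representation
    $\Pi(R,S)\simeq[\op{Pi}(A,B)]$ and $\Sigma(R,S)\simeq[\op{Sg}(A,B)]$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Symmetry and transitivity follow from those of $R$ and $S_x$, using
  $S_x\simeq S_y$ for $x\rel Ry$. Invariance is immediate, using
  \eqref{eq:ext} for coded functions. For direct functions (J) holds
  pointwise. For direct pairs, suppose that every active $(x_i,y_i)$ is
  related to $(x,y)$. Then $x_i\rel Rx$ and $y_i\rel{S_x}y$, so the two joins
  $x^*$ and $y^*$ satisfy $x^*\rel Rx$ and $y^*\rel{S_x}y$; and
  $S_{x^*}\simeq S_x$. Items (a)--(d) hold by definition in the direct case.

  In the coded case $R$ and the $S_x$ are classes. Related pairs then have
  equal components, and related functions have the same domain and equal
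  values. So both relations are classes. If $f\Rightarrow g$, then
  $f\doteq_Ag$, so $\op{lam}(A,f)$ is a function with domain $A$ whose value
  at $x\in A$ is $f\,x$. This gives (a) and (b). Items (c) and (d) follow
  from $\op{fst}\kp{x,y}\doteq x$ and $\op{snd}\kp{x,y}\doteq y$. For (e), we
  have $B\doteq_AB$ by \eqref{eq:ext}; now use Lemma~\ref{lem:pi} and the
  definition of $\op{Sg}$.
\end{proof}

\paragraph*{Recursion} We cannot compute a number from an arbitrary set,
and this is why we need joins. For $z:D_\tau$, $s:\V\to D_\tau\to D_\tau$ and
$x:\V$, put
\[
  h_0=z,\qquad h_{k+1}=s\,\bar k\,h_k,\qquad
  \textstyle\op{rec}(z,s,x)=\bigsqcup\{h_k\mid k:\N,\ x\doteq\bar k\}.
\]

\begin{lem}
  \label{lem:rec}
  Let $([\NN],C)$ be a family. Suppose that $z\rel{C_{\bar0}}z'$, and that
  $s\,x\,y\rel{C_{\{x\}}}s'\,x'\,y'$ whenever $x\rel{[\NN]}x'$ and
  $y\rel{C_x}y'$. Then $\op{rec}(z,s,\bar0)\rel{C_{\bar0}}z'$, and for
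  $x\rel{[\NN]}x'$ we have
  \[
    \op{rec}(z,s,x)\rel{C_x}\op{rec}(z',s',x'),\qquad
    \op{rec}(z,s,\{x\})\rel{C_{\{x\}}}s'\,x'\,(\op{rec}(z',s',x')).
  \]
\end{lem}
\begin{proof}
  By induction, $h_k\rel{C_{\bar k}}h'_k$. If $x\doteq x'\doteq\bar k$, then
  $k$ is active, and every active $m$ satisfies $\cst{m\equiv k}$. So by (J),
  both $\op{rec}(z,s,x)$ and $\op{rec}(z',s',x')$ are $C_{\bar k}$-related to
  $h_k$. This gives the first two claims. It also shows that
  $\op{rec}(z,s,\{x\})$ is related to $h_{k+1}=s\,\bar k\,h_k$, and the
  hypothesis on $s$ then gives the third.
\end{proof}

\subsection{The semantic functions}

Each type expression has a shape. Small types, $\kw U_{n-1}$ and equality
types have shape $o$. Let $A$ and $B$ have shapes $\sigma$ and $\tau$. Then
$\Pi(x{:}A)B$ has shape $o$ if $A$ is small and $\tau=o$, and shape
$\sigma\to\tau$ otherwise. Similarly $\Sigma(x{:}A)B$ has shape $o$ if
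$\sigma=\tau=o$, and shape $\sigma\times\tau$ otherwise. These shapes select
the representation, coded or direct. They are unchanged by substitution.

Shapes of terms are inferred as in a simply typed calculus. A variable has
the shape of its declared type. The shapes of $\lambda(x{:}A)b$ and $(a,b)$
are computed from those of their parts by the two rules just given. An
application or projection of a term of shape $o$ has shape $o$, and any
argument must have shape $o$; otherwise the usual simple typing rules
apply. An eliminator has the shape of its motive, as must its branches, and
its last argument must have shape $o$. All other terms have shape $o$, and
so must their immediate subterms. An expression is \emph{well-shaped} if
these requirements are met throughout it, and in each $\kw{Eq}_A(a,b)$ the
terms $a$ and $b$ have the shape of $A$.

\begin{lem}
  \label{lem:shape}
  All expressions in a derivable judgement are well-shaped. In
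  $\Gamma\vdash a:A$ and $\Gamma\vdash a=b:A$, the terms have the shape of
  $A$. In $\Gamma\vdash A=B$, the types have the same shape and are both
  small or both large.
\end{lem}
\begin{proof}
  Use simultaneous induction on derivations. A type equation comes from an
  equivalence rule, from a congruence rule, or from an equation in a
  universe. In the last case both sides are terms, hence small. This gives
  the claim about type equations, which in turn covers conversion and the
  congruence rules for annotations. The other cases hold because shape
  inference follows the typing rules and commutes with substituting a term
  for a variable of the same shape.
\end{proof}

To a well-shaped term $a$ of shape $\sigma$ we assign an $\ITT_n$ term
$\den a:D_\sigma$. A free variable of shape $\tau$ becomes a variable of type
$D_\tau$.
\begin{align*}
  \den x&=x &
  \den{\kw U_l}&=\UU_l\\
  \den{\Pi(x{:}a)b}&=\op{Pi}(\den a,\lambda x.\den b) &
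  \den{\Sigma(x{:}a)b}&=\op{Sg}(\den a,\lambda x.\den b)\\
  \den{\lambda(x{:}A)b}&=\op{abs}(\lambda x.\den b) &
  \den{(a,b)}&=\op{pair}(\den a,\den b)\\
  \den{b\,a}&=\den b\cdot\den a &
  \den{\kw{fst}\,a}&=\op{fst}\den a\\
  \den{\kw{Eq}_a(b,c)}&=\{\bar0\mid\den b\doteq\den c\} &
  \den{\kw{snd}\,a}&=\op{snd}\den a\\
  \den{\kw{Nat}}&=\NN &
  \den{\kw{succ}\,a}&=\{\den a\}
\end{align*}
A coded abstraction uses the set $\den A$. The terms $\kw{Emp}$, $\kw{refl}$
and $\kw{zero}$ denote $\bar0$, and $\kw{emp}_A\,a$ denotes the empty join.
Finally,
\[
  \den{\kw{nrec}_{x.B}(b,xy.c,a)}=\op{rec}(\den b,\lambda x\,y.\den c,\den a).
\]

To a well-shaped type expression $A$ of shape $\sigma$ we assign a relation
$\denty A$ on $D_\sigma$. If $A$ is small, then $\denty A=[\den A]$. For large
types, $\denty{\kw U_{n-1}}$ is $\doteq$ on $\V$, and
\begin{gather}
  \denty{\Pi(x{:}A)B}=\Pi(\denty A,x\mapsto\denty B),\qquad
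  \denty{\Sigma(x{:}A)B}=\Sigma(\denty A,x\mapsto\denty B),\label{eq:large1}\\
  u\rel{\denty{\kw{Eq}_A(a,b)}}v\quad\text{if and only if}\quad
  u\doteq\bar0\ \wedge\ v\doteq\bar0\ \wedge\
  \den a\rel{\denty A}\den b.\label{eq:large2}
\end{gather}
This recursion is external, so the relations need not lie in a universe.
Both translations commute with shape-preserving substitution, as syntactic
identities:
\begin{equation}
  \label{eq:subst}
  \den{b[a/x]}=\den b[\den a/x],\qquad\denty{B[a/x]}=\denty B[\den a/x].
\end{equation}

\subsection{Soundness}
\label{sec:sound}

An \emph{environment} $\rho$ for $\Gamma$ gives each variable a value in the
appropriate $D_\sigma$. We write $\den a\rho$ and $\denty A\rho$ for the
resulting instances. Let $\rho\approx_\Gamma\rho'$ say that
$\rho x\rel{\denty A\rho}\rho'x$ for every declaration $x:A$ in $\Gamma$.

\begin{defn}
  \label{def:sat}
  A context $\Gamma$ is \emph{satisfied} if $\Delta\vdash A=A$ is satisfied
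  for each initial segment $\Delta,x:A$ of $\Gamma$.

  The judgement $\Gamma\vdash A=B$ is satisfied if $\Gamma$ is, and whenever
  $\rho\approx_\Gamma\rho'$, the relation $\denty A\rho$ is a semantic type
  and $\denty A\rho\simeq\denty B\rho'$.

  The judgement $\Gamma\vdash a=b:A$ is satisfied if $\Gamma\vdash A=A$ is,
  and $\den a\rho\rel{\denty A\rho}\den b\rho'$ whenever
  $\rho\approx_\Gamma\rho'$.

  We read $\Gamma\vdash A\ \mathrm{type}$ as $\Gamma\vdash A=A$, and
  $\Gamma\vdash a:A$ as $\Gamma\vdash a=a:A$.
\end{defn}

\begin{thm}
  \label{thm:sound}
  Let $1\leq n<\omega$, and let $\PP$ be an inhabited preorder in $\Set_0$,
  possibly depending on parameters. From a derivation of a judgement in
  $\ETT_n$ one can compute a proof in $\ITT_n$ that the judgement is
  satisfied.
\end{thm}
\begin{proof}
  Satisfaction is defined by Lemma~\ref{lem:shape}. We use induction on the
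  derivation.

  \emph{Structural rules.} If $\Gamma$ is satisfied, then $\approx_\Gamma$ is
  symmetric and transitive, by induction on its length. In particular,
  $\rho\approx_\Gamma\rho'$ implies $\rho'\approx_\Gamma\rho$ and
  $\rho\approx_\Gamma\rho$. Instantiating the premises at these pairs gives
  the rules of symmetry, transitivity and conversion. The rules for contexts,
  variables and reflexivity hold by definition.

  For the other rules, fix $\rho\approx_\Gamma\rho'$. The typing rule for a
  construct is the diagonal case of its congruence rule, so we treat them
  together. If $\Gamma\vdash a=a':A$ is satisfied, then
  $(\rho,\den a\rho)\approx_{\Gamma,x:A}(\rho',\den{a'}\rho')$. Hence by
  \eqref{eq:subst} substitution preserves satisfaction. This deals with types
  such as $B[a/x]$ in the conclusions of rules.

  \emph{Functions and pairs.} The premises $\Gamma\vdash A=A'$ and
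  $\Gamma,x:A\vdash B=B'$ show that $R=\denty A\rho$ and
  $S_x=\denty B(\rho,x)$ form a family, equivalent to the one given by $A'$
  and $B'$ at $\rho'$. By Lemma~\ref{lem:pisig}(e), the equations
  \eqref{eq:large1} then hold up to $\simeq$ for small types too. So formation
  follows from the first part of that lemma. A premise
  $\Gamma,x:A\vdash b=b':B$ gives
  $\den b(\rho,{-})\Rightarrow\den{b'}(\rho',{-})$. Thus abstraction and
  $\beta$ follow from (a), and $\eta$ follows from (b). Pairing and its
  $\beta$-rules follow from (c), and its $\eta$-rule from (d). The rules for
  application and projections hold by the definitions of $\Pi(R,S)$ and
  $\Sigma(R,S)$.

  \emph{Equality types.} Given the premises $a,b:A$, the equivalence
  \eqref{eq:large2} also holds for small $A$, because members of
  $\den A\rho$ are related by $\denty A\rho$ exactly when they are
  $\doteq$-equal. The relation \eqref{eq:large2} is a class. It is unchanged
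  if $\denty A$ is replaced by an equivalent relation and $\den a$, $\den b$
  by related elements. This gives formation, and introduction is immediate. A
  premise $c:\kw{Eq}_A(a,b)$ gives $\den c\rho\doteq\bar0$ and
  $\den a\rho\rel{\denty A\rho}\den b\rho$. Uniqueness follows. So does
  reflection, since $\den b\rho\rel{\denty A\rho}\den b\rho'$.

  \emph{Empty type and natural numbers.} A premise $a:\kw{Emp}$ gives
  $\den a\rho\in\bar0$, from which anything follows. The set $\NN$ contains
  $\bar0$ and is closed under singletons. The elimination and computation
  rules for $\kw{Nat}$ are Lemma~\ref{lem:rec}.

  \emph{Universes.} Each $\denty{\kw U_l}$ is a class, so a premise
  $a=a':\kw U_l$ gives $\den a\rho\doteq\den{a'}\rho'$. By \eqref{eq:ext}, the
  type equation $a=a'$ is satisfied. In the closure rules for $\Pi$ and
  $\Sigma$, the premises give $A\doteq A'$ and $B\doteq_AB'$ for the
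  denotations at $\rho$ and $\rho'$. The resulting sets are equal by
  Lemma~\ref{lem:pi}. The corresponding fact for $\kw{Eq}$ is clear. When
  $l=n-1$ nothing more is needed. When $l<n-1$, membership in $\UU_l$ is
  given by Lemma~\ref{lem:univ}, using transitivity of $\UU_l$ for the
  arguments of $\kw{Eq}$. That lemma also gives cumulativity and
  $\kw U_l:\kw U_{l+1}$ when $l+1<n-1$. Both are immediate when $l+1=n-1$.
\end{proof}

\subsection{Consistency}

Let $\mathrm{Con}(\ETT_n)$ be the arithmetical sentence saying that no number
codes a derivation of a judgement $\vdash a:\kw{Emp}$ in $\ETT_n$.

\begin{thm}
  \label{thm:consis}
  \begin{enumerate}
  \item[(a)] For finite $n\geq1$ there is in $\ITT_{n+1}$ a function
    $\den{-}:\N\to(\N\to\V)\to\V$, on codes of expressions and environments,
    with a proof that every derivable judgement of $\ETT_n$ is satisfied. The
    same holds for $\ETT_\omega$ in $\ITT_1^+$.
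  \item[(b)] For $1\leq m,n\leq\omega$, the theory $\ITT_m$ proves
    $\mathrm{Con}(\ETT_n)$ if and only if $n<m$. Moreover $\ITT_1^+$ proves
    $\mathrm{Con}(\ETT_\omega)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (a) Take $\PP$ trivial. In both metatheories there is now an inner
  universe, and hence a set $\UU_l$, for \emph{every} universe of the object
  theory. So we treat all expressions as terms. Every shape is then $o$,
  every representation is coded, and $\denty A=[\den A]$.

  Code expressions, using de~Bruijn indices, so that proper subexpressions
  have smaller codes. Define $\den e^d\rho$ by recursion on $d:\N$. It is
  $\bar0$ if $d=0$ or if $e$ is not a code. Otherwise $\den e^{d+1}$ applies
  the clause for the outermost constructor of $e$ to the values of
  $\den{-}^d$ on its subexpressions.

  Each operation in these clauses respects $\doteq$, where two function
  arguments count as equal if they send equal sets to equal sets. For
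  $\op{lam}$, $\op{Sg}$ and $\op{Pi}$ this is Lemma~\ref{lem:pi}. For
  $\op{rec}$, the two joins have equal entries and the same active indices.
  Induction on $d$ therefore shows that
  $\den e^d\rho\doteq\den e^{d'}\rho'$ if $e<d$, $e<d'$, and $\rho$ and
  $\rho'$ agree up to $\doteq$ on the free variables of $e$. Put
  $\den e=\den e^{e+1}$. Then the semantic clauses hold up to $\doteq$. By
  induction on expressions, so do the equations for weakening and
  substitution.

  Definition~\ref{def:sat} is now a family of propositions indexed by codes
  of judgements. Indeed, $\approx_\Gamma$ is a finite conjunction of small
  propositions computed from the code of $\Gamma$, and each $[\den A\rho]$ is
  automatically a semantic type. Satisfaction is invariant under $\doteq$. As
  there is only one shape, each rule is verified in the proof of
  Theorem~\ref{thm:sound} by a single argument, uniform in the expressions
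  and levels involved. That proof thus becomes an internal course-of-values
  induction on codes of derivations.

  (b) If $\vdash a:\kw{Emp}$ is satisfied, then $\den a\rho\in\bar0$ for any
  $\rho$. By (F3) this yields an element of $\emptyset$. So (a) gives both
  provability claims. If $m\leq n$ and $\ITT_m$ proved
  $\mathrm{Con}(\ETT_n)$, then $\ETT_n$ would prove its own consistency. But
  $\ETT_n$ is consistent, is recursively axiomatized and contains Heyting
  arithmetic, so this contradicts G\"odel's second incompleteness theorem.
\end{proof}

Since $\ETU$ maps into $\ETT_\omega$ and $\ITT_1^+$ into $\IRU$, this contains
the consistency theorem of \citet{Pitts26}.

\subsection{Conservativity}
\label{sec:conserv}

Fix finitely many \emph{parameters} $f:\kw{Nat}\to\kw{Nat}$ and
$X:\kw{Nat}\to\kw U_0$. \emph{Numerical terms} are built from number
variables using $\kw{zero}$, $\kw{succ}$, the parameters $f$, and
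$\kw{nrec}$ with motive $\kw{Nat}$. \emph{Arithmetical formulas} are the
types built from $\kw{Emp}$, $\kw{Eq}_{\kw{Nat}}(s,t)$ and $X\,t$, for
numerical terms $s$ and $t$, using $\times$, $\to$, $\Pi(y{:}\kw{Nat})$ and
$\Sigma(y{:}\kw{Nat})$. Disjunction is definable from these as usual. A
\emph{$\Pi^1_1$ sentence} is obtained from an arithmetical formula without
free number variables by binding its parameters with $\Pi$. It is a closed
type of both $\ETT_n$ and $\ITT_n$.

With trivial $\PP$, the semantics does not directly give conservativity for
such sentences. The obstacle is implication: an intensional proof of
$\psi\to\chi$ may send extensionally equal proofs of $\psi$ to different
proofs of $\chi$, and then it does not define a member of
$\den{\psi\to\chi}$. We choose $\PP$ so that each true formula has a
distinguished proof. Constant functions then suffice.

\begin{thm}
  \label{thm:conserv}
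  For $1\leq n\leq\omega$, a $\Pi^1_1$ sentence is inhabited in $\ETT_n$ if
  and only if it is inhabited in $\ITT_n$.
\end{thm}
\begin{proof}
  One direction is the inclusion of $\ITT_n$ in $\ETT_n$. For the other we
  may assume that $n$ is finite, since a derivation mentions only finitely
  many universes. Suppose that $\ETT_n$ derives $e:\varphi$ in the context of
  the parameters, where $\varphi$ is arithmetical. We work in $\ITT_n$, in
  the context of the corresponding parameters $f:\N\to\N$ and
  $X:\N\to\Set_0$, and construct an element of $\varphi$.

  \emph{The conditions.} List the existential subformulas of $\varphi$ as
  $\Sigma(y{:}\kw{Nat})\psi_j(\vec x,y)$. Let $Q$ be the type of pairs
  $a=(j,\vec k)$, where $\vec k$ is a tuple of numbers for the variables
  $\vec x$ of the $j$th subformula. It has decidable identity. Put
  $\theta(a,m)=\psi_j(\vec k,m):\Set_0$. A condition is a function
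  $p:Q\to\N$ with a proof that $p\,a\equiv m+1$ implies $\theta(a,m)$ for all
  $a$ and $m$. Let $q\leq p$ say that $p\,a\equiv m+1$ always implies
  $q\,a\equiv m+1$. This is a preorder in $\Set_0$, and it is inhabited by
  the constant function $0$.

  Let $F(a,m)$ be the closure of the family $p\mapsto(p\,a\equiv m+1)$. The
  following are valid:
  \begin{equation}
    \label{eq:skolem}
    \begin{aligned}
      &F(a,m)\to\cst{\theta(a,m)},\qquad
      F(a,m)\wedge F(a,m')\to\cst{m\equiv m'},\\
      &\cst{\theta(a,m)}\to\exists m'.\ F(a,m').
    \end{aligned}
  \end{equation}
  For the first two, a condition forcing $F(a,m)$ has a refinement $q$ with
  $q\,a\equiv m+1$, and further refinement preserves this equation. For the
  third, suppose $\theta(a,m)$ and let $q$ be any condition. If $q\,a$ is a
  successor, then $q$ already forces some $F(a,m')$. Otherwise, changing its
  value at $a$ to $m+1$ gives a condition below $q$ that forces $F(a,m)$.

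  \emph{The environment.} We use the semantics over this $\PP$. Give the
  parameters the values
  \[
    \{\kp{\bar k,\overline{f\,k}}\mid k:\N\}\qquad\text{and}\qquad
    \{\kp{\bar k,\{\bar0\mid\cst{X\,k}\}}\mid k:\N\}.
  \]
  This environment is related to itself. (When $n>1$, the set
  $\{\bar0\mid\cst{X\,k}\}$ is given by a $\Set_0$-graph and so belongs to
  $\UU_0$.) If the number variables have values equal to the numerals for
  $\vec k$, then $\den t\doteq\overline{t(\vec k)}$ for each numerical term
  $t$. This follows by induction on $t$, with an induction over $\N$ for
  $\kw{nrec}$. Write $\den\psi_{\vec k}$ for the set denoted by a subformula
  $\psi$ at these numerals. By Theorem~\ref{thm:sound}, denotations of
  subformulas respect $\doteq$ on $\NN$ in each number variable.

  \emph{Distinguished proofs.} For each subformula $\psi$ we define sets
  $c_\psi(\vec k)$ such that
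  \begin{equation}
    \label{eq:self}
    (\exists u.\ u\in\den\psi_{\vec k})\to\cst{\psi(\vec k)}
    \qquad\text{and}\qquad
    \cst{\psi(\vec k)}\to c_\psi(\vec k)\in\den\psi_{\vec k}.
  \end{equation}
  Suppressing $\vec k$, take $c_\psi=\bar0$ for atomic $\psi$, and
  \begin{align*}
    c_{\psi\times\chi}&=\kp{c_\psi,c_\chi}, &
    c_{\Pi y.\psi}&=\{\kp{\bar m,c_\psi(m)}\mid m:\N\},\\
    c_{\psi\to\chi}&=\op{lam}(\den\psi,\lambda u.c_\chi), &
    c_{\Sigma y.\psi_j}&=\textstyle\bigcup
    \{\kp{\bar m,c_{\psi_j}(m)}\mid m:\N,\ F((j,\vec k),m)\}.
  \end{align*}
  We prove \eqref{eq:self} by induction on $\psi$, using (F3) and
  Lemma~\ref{lem:pi}. The atomic cases follow from the calculation of
  $\den t$. The cases of $\times$ and $\Pi$ follow componentwise.

  Consider $\psi\to\chi$. If $u\in\den{\psi\to\chi}$ and $\cst\psi$, then
  $c_\psi\in\den\psi$. So $\op{app}(u,c_\psi)\in\den\chi$, whence $\cst\chi$.
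  Conversely, assume $\cst{\psi\to\chi}$. Any member of $\den\psi$ yields
  $\cst\psi$, then $\cst\chi$, and then $c_\chi\in\den\chi$. So the constant
  function $c_{\psi\to\chi}$ belongs to $\den{\psi\to\chi}$.

  Consider $\Sigma y.\psi_j$. A member of its denotation is a pair
  $\kp{\bar m,u}$ with $u\in\den{\psi_j}_m$, which gives $\cst{\psi_j(m)}$.
  Conversely, assume $\cst{\Sigma y.\psi_j}$. By \eqref{eq:skolem} there is a
  unique $m$ with $F((j,\vec k),m)$, and it satisfies $\cst{\psi_j(m)}$.
  Hence $c_{\Sigma y.\psi_j}\doteq\kp{\bar m,c_{\psi_j}(m)}$, which belongs to
  the denotation. This proves \eqref{eq:self}.

  By Theorem~\ref{thm:sound}, $\den e\in\den\varphi$ is valid. So
  $\cst\varphi$ is valid by \eqref{eq:self}, and (F3) gives an element of
  $\varphi$ in $\ITT_n$.
\end{proof}

In particular, adding function extensionality and uniqueness of identity
proofs to $\ITT_n$ yields no new $\Pi^1_1$ theorems, since $\ETT_n$ proves
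both principles.

\begin{remk}
  \label{rem:ct}
  Church's thesis $\mathrm{CT}$ says that for every $f:\kw{Nat}\to\kw{Nat}$
  there is, in the sense of $\Sigma$, a program computing $f$. It is a
  $\Pi^1_1$ sentence. As is well known, $\ETT_1$ refutes it: projection gives
  a function from $f$ to its program, and by function extensionality a
  comparison of programs then decides whether $f$ is constantly zero. This
  decides the halting problem, contrary to $\mathrm{CT}$. On the other hand,
  \citet{Pedrot24} proves that intensional Martin-L\"of type theory with one
  universe is consistent with $\mathrm{CT}$. So Theorem~\ref{thm:conserv}
  does not extend to negations of $\Pi^1_1$ sentences.
\end{remk}

\subsection{W-types}

Now add W-types to all the theories, both as a type former and as a closure
condition on each universe, inner universes included. In $\ETT_n$ the type
$W=\kw W(x{:}A)B$ has a constructor $\kw{sup}(a,f)$, for $a:A$ and
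$f:B[a/x]\to W$. Its eliminator $\kw{wrec}$ takes a step term
$c:C[\kw{sup}(x,y)]$ in the context $x:A$, $y:B\to W$,
$z:\Pi(v{:}B)C[y\,v]$, and has the usual computation rule. Both are annotated
with $W$, and the eliminator also with $C$.

\begin{thm}
  \label{thm:w}
  Theorems~\ref{thm:sound}, \ref{thm:consis} and~\ref{thm:conserv} hold for
  the theories with W-types.
\end{thm}
\begin{proof}
  Let $(R,S)$ be the family denoted by $A$ and $B$, of shape $(\sigma,\tau)$.
  Primes mark constructions made from an equivalent family. We shall define a
  relation $M$ and total operations $\op{mk}$ and $\op{wrec}$ with the
  following properties.
  \begin{enumerate}
  \item[(W1)] $M$ is a semantic type and $M\simeq M'$. If $a\rel Ra'$ and
    $f\rel{\Pi(S_a,M)}f'$, then $\op{mk}(a,f)\rel M\op{mk}(a',f')$.
  \item[(W2)] Let $(M,C)$ be a family. Suppose that $C_{\op{mk}(a,f)}$ relates
    $c(a,f,g)$ to $c'(a',f',g')$ whenever $a,a',f,f'$ are as in (W1) and
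    $\Pi(S_a,y\mapsto C_{f\cdot y})$ relates $g$ to $g'$. Then $u\rel Mu'$
    implies $\op{wrec}(c,u)\rel{C_u}\op{wrec}'(c',u')$. Also, for $a$ and $f$
    as in (W1),
    \[
      \op{wrec}(c,\op{mk}(a,f))\rel{C_{\op{mk}(a,f)}}
      c(a,f,\op{abs}(\lambda y.\op{wrec}(c,f\cdot y))).
    \]
  \end{enumerate}
  These give the new cases of Theorem~\ref{thm:sound}, just as
  Lemmas~\ref{lem:pisig} and~\ref{lem:rec} gave the old ones. Note that the
  hypothesis of (W2) for $c$ and $c'$ implies the same hypothesis for $c$ and
  $c$.

  \emph{Small W-types.} If both components are small, then so is the W-type,
  and it has shape $o$. We have $R=[A]$ and $S_x=[B\,x]$ for a set $A$ and a
  function $B$ with $B\doteq_AB$. Put $\op{mk}(a,f)=\kp{a,f}$, and write $B^i$
  for $B\,A_i$. Let $\mathcal T$ be the small W-type whose trees have the form
  $t=\op{node}(i,p,r,s)$, with $i:|A|$, $p:\PP$, $r:K(B^i,p)\to\PP$ and
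  subtrees $s:K(B^i,p)\to\mathcal T$. Define recursively
  \[
    \op{gr}t=\{\kp{B^i_k,\op{val}(s\,k)}\mid k,\ \gen(r\,k)\},\qquad
    \op{val}t=\kp{A_i,\op{gr}t}.
  \]
  Also define the small proposition $\op{ok}t$, saying that $A_i\in A$, that
  $\op{gr}t$ is a function with domain $B^i$, and that $\gen(r\,k)$ implies
  $\op{ok}(s\,k)$ for all $k$. The W-type denotes the set
  $Z=\{\op{val}t\mid t:\mathcal T,\ \op{ok}t\}$, and $M=[Z]$.

  Suppose that $a\in A$ and that $f$ is a function from $B\,a$ to $Z$. Take
  $i$ with $a\doteq A_i$. Apply Lemma~\ref{lem:coll} to $B^i$, with
  $J=\mathcal T$ and with $\beta(y,t)$ the proposition
  $\op{ok}t\wedge f\cdot y\doteq\op{val}t$. This gives a tree $t$ with
  $\op{ok}t$ and $\op{val}t\doteq\kp{a,f}$. So $Z$ is closed under $\op{mk}$.
  By induction on $\mathcal T$, it is contained in every class with this
  closure property. Hence $Z\doteq Z'$, and (W1) holds.

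  Suppose that $A$ and all $B\,x$, for $x\in A$, belong to $\UU$. By
  Lemma~\ref{lem:univ} we may assume that $A$ is $\iota\,G$ and that
  $\op{lam}(A,B)\doteq\iota\,H$. Use for $B^i$ the explicit $U$-graph
  counterpart of $\op{app}(\iota\,H,A_i)$. Then $\mathcal T$ is $U$-small, and
  the recursions can be performed with $U$-graphs and $U$-small propositions.
  The resulting $U$-graph is again the least set closed under $\op{mk}$. So
  $Z\in\UU$.

  For the eliminator, define
  \begin{gather*}
    \textstyle h\,t=c\bigl(A_i,\ \op{gr}t,\ \op{abs}(\lambda y.
    \bigsqcup\{h(s\,k)\mid k,\ \gen(r\,k)\wedge y\doteq B^i_k\})\bigr),\\
    \textstyle\op{wrec}(c,u)=
    \bigsqcup\{h\,t\mid t,\ \op{ok}t\wedge u\doteq\op{val}t\}.
  \end{gather*}
  We claim that $\op{ok}t$, $\op{ok}'t'$ and $\op{val}t\doteq\op{val}'t'$
  imply $h\,t\rel{C_{\op{val}t}}h'\,t'$. Use induction on $t$. The first two
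  arguments of $c$ and $c'$ are equal. For $y\doteq y'$ in $B^i$, both inner
  joins have an active index. Any two active indices $k$ and $k'$ satisfy
  $\op{val}(s\,k)\doteq\op{gr}t\cdot y\doteq\op{val}'(s'\,k')$. So the inner
  joins are related, by the induction hypothesis and (J). The claim follows
  from Lemma~\ref{lem:pisig}(a) and the hypothesis on $c$ and $c'$.

  By (J), the claim gives the first part of (W2). It also shows that
  $\op{wrec}(c,u)$ is related to $h\,t$ whenever $\op{ok}t$ and
  $u\doteq\op{val}t$. Apply this fact to a tree representing $\kp{a,f}$ and to
  its active subtrees. By (J), its inner join at $y\in B\,a$ is related to
  $\op{wrec}(c,f\cdot y)$, and the second part of (W2) follows.

  \emph{Large W-types.} These receive a new shape $\mathsf w(\sigma,\tau)$,
  and Lemma~\ref{lem:shape} extends with the same proof. The type $D$ for this
  shape is the large W-type of trees $\op{node}(I,\alpha,a,f)$, where
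  \[
    I:\Set,\qquad\alpha:I\to\Omega,\qquad a:I\to D_\sigma,\qquad
    f:I\to D_\tau\to D.
  \]
  Such a tree offers \emph{alternatives} $(a_i,f_i)$, which are active when
  $\alpha_i$ holds. A join collects the alternatives of all its entries,
  taking the sum of the index types and the conjunction of the two activity
  conditions. The tree $\op{mk}(a,f)$ has the single active alternative
  $(a,f)$. We want $M$ to satisfy:
  \begin{quote}
    $(*)$\quad $u\rel Mu'$ if and only if both trees have an active
    alternative, and for all active $i$ and $i'$ we have $a_i\rel Ra'_{i'}$,
    and $f_i\,y\rel Mf'_{i'}\,y'$ whenever $y\rel{S_{a_i}}y'$.
  \end{quote}
  A large relation cannot be defined by recursion on trees, so we use paths.
  Say that $(u,u')$ \emph{steps to} $(v,v')$ if $\cst{v\equiv f_i\,y}$ and
  $\cst{v'\equiv f'_{i'}\,y'}$ for some active $i$, $i'$ and some
  $y\rel{S_{a_i}}y'$. Call $(u,u')$ \emph{good} if both trees have an active
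  alternative and $a_i\rel Ra'_{i'}$ for all active $i$ and $i'$. Let
  $u\rel Mu'$ say that every pair reachable from $(u,u')$ in finitely many
  steps is good. This is expressed by quantifying over $\N$ and
  $\N\to D\times D$. Separating paths of length zero from the others gives
  $(*)$.

  Symmetry and transitivity of $M$ follow from $(*)$ by induction on the first
  tree; for transitivity, pass through an active alternative of the middle
  tree. Property (J) and the clause for $\op{mk}$ are immediate from $(*)$, and
  $M\simeq M'$ is immediate from the definition. This proves (W1). Define
  recursively
  \[
    \textstyle\op{wrec}(c,\op{node}(I,\alpha,a,f))=\bigsqcup
    \{c(a_i,f_i,\op{abs}(\lambda y.\op{wrec}(c,f_i\,y)))\mid i,\ \alpha_i\}.
  \]
  If $u\rel Mu'$, then $u\rel M\op{mk}(a_i,f_i)$ for each active $i$, so
  $C_u\simeq C_{\op{mk}(a_i,f_i)}$. By induction on $u$ and
  Lemma~\ref{lem:pisig}(a), all active entries of the join for $u$ are
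  $C_u$-related to all those of the join for $u'$. Now (J) gives the first
  part of (W2). The second part is (J) for a single alternative.

  Thus Theorem~\ref{thm:sound} extends, and the proof of
  Theorem~\ref{thm:conserv} is unchanged. Theorem~\ref{thm:consis} involves
  only small W-types, but it needs $\op{wrec}$ to respect $\doteq$ on all
  arguments. If $u\doteq u'$ and either of $\op{wrec}(c,u)$ and
  $\op{wrec}'(c',u')$ has a member, then $u\in Z$. So (W2) applies with $C$
  constantly $\doteq$, and the two sets have the same members.
\end{proof}

\section{Conclusion}

Extensional type theory can be interpreted using exactly the universes and
inductive types that it has itself, and it proves no new $\Pi^1_1$ sentences
over the corresponding intensional theory. Graphs replace inductively
generated codes, and relations on simple types replace a further universe.
Because the semantic operations are total, there is also no need for the
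partial semantic relations of \citet{Pitts26}, or for proofs that they are
single-valued and total.

Unlike his development, ours has not been checked by machine. As in his
semantics, definitional equality is sent to setoid equality, so we do not
obtain a translation preserving definitional equality. Finally, the ``only
if'' part of Theorem~\ref{thm:consis}(b) uses the inclusion of $\ITT_n$ in
$\ETT_n$, and hence the presence of $\Sigma$-types. We have not proved the
corresponding lower bound for the fragment $\ETU$, which lacks them.

\end{document}
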